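# Van der Waals Interaction between Flux Lines in High-$T_c$ Superconductors: Rigorous Bounds on the Critical Attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fluctuation-induced van der Waals attraction can bind the flux lines of a layered superconductor and change the transition out of the Meissner phase. Variational and renormalization group estimates of the amplitude $a^*_{\rm vdw}$ at which this happens differ by a factor of 100. We derive a lower bound on the free energy that holds for any number of lines and assumes nothing about their arrangement. Combined with an upper bound, it gives $1.08\times10^{-4}<a^*_{\rm vdw}<3.59\times10^{-4}$ for the parameters used for BiSCCO at 100 K, which excludes both estimates. Below $a^*_{\rm vdw}$ the transition is proved to be continuous. Above it, flux enters in bound form at a reduced critical field. The method also gives the dependence of $a^*_{\rm vdw}$ on the line stiffness and the bare repulsion.

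## 1 Introduction

Just above the lower critical field $H_{c_1}$, flux lines (FLs) are far apart and their bare repulsion is exponentially small. Thermal wandering then controls the magnetization, and the induction $B$ rises continuously, linearly in $\tilde h=(H-H_{c_1})/H_{c_1}$ up to a logarithm [1]. Blatter and Geshkenbein showed that short scale fluctuations in layered materials also produce a van der Waals (vdW) attraction, which decays as $r^{-4}$ [2]. If its amplitude $a_{\rm vdw}$ is large enough, the free energy per line becomes negative at some density. This is the mechanism behind the predicted first order transition from the Meissner phase to the mixed phase. We denote by $a^*_{\rm vdw}$ the amplitude at which a negative free energy first becomes possible.

Let us recall what is known about this number. The first treatments evaluated the attraction on a single length scale [2,3]. A functional renormalization group (RG) calculation [4] includes all scales up to the FL spacing. For Bi$_2$Sr$_2$CaCu$_2$O$_x$ (BiSCCO) at 100 K it leads to $a^*_{\rm vdw}\approx2\times10^{-3}$, as quoted in [5]. Volmer and Schwartz [5] used a Gaussian variational ansatz for the FL lattice and found $a^*_{\rm vdw}\approx2\times10^{-5}$. Neither calculation controls its error.

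The problem is equivalent to the binding of two-dimensional bosons [1]. For helium-like potentials, numerical work indicates that clusters and the bulk liquid bind at the same coupling as a pair [6,7]. This has not been proved, and we show below that it is false for some potentials with a repulsive core. The general Hall–Post bound on the $N$-body threshold deteriorates as $2/N$ [8]. Lower bounds that survive the thermodynamic limit are known in three dimensions for sufficiently small attractive parts [9].

Our aim is to determine $a^*_{\rm vdw}$ with controlled error for the Hamiltonian of [5]. We measure lengths in units of the penetration depth $\lambda$. Let $\tilde\kappa$ be the line stiffness and $v_0$ the amplitude of the repulsion, both divided by $k_BT$. Put $\gamma=\tilde\kappa v_0$ and define a core radius $R$ by $\gamma K_0(R)=1/8$. We prove that, whenever $R\ge16$ (which holds for $\gamma\ge3.6\times10^6$),

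$$
\frac53\,R^2\;\le\;\gamma\,a^*_{\rm vdw}\;\le\;j^2\Big(R-\frac43\Big)\Big(R+\frac23\Big),\tag{1}
$$

where $j=2.4048\ldots$ is the first zero of $J_0$. In particular $a^*_{\rm vdw}$ is of order $(\ln\gamma)^2/\gamma$. The main work lies in the lower bound, which has to hold for all numbers of lines at once.

Section 2 sets up the method for a general interaction, and Section 3 applies it to the vdW potential to prove (1). The consequences for the transition are derived in Section 4. Section 5 compares the result with earlier approaches, and Section 6 concludes.

## 2 Lower Bound on the Free Energy

We consider $N$ lines with positions $\mathbf r_i(z)$ and reduced Hamiltonian

$$
\mathcal H=\int_0^{L_\parallel}dz\,\Big[\frac{\tilde\kappa}{2}\sum_i(\partial_z\mathbf r_i)^2+\sum_{i<j}v(r_{ij})\Big].\tag{2}
$$

For $L_\parallel\to\infty$ the free energy per unit length, measured from that of free lines, is $k_BT/2\tilde\kappa$ times the ground state energy of [1]

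$$
\hat H_N=-\sum_i\Delta_i+2\sum_{i<j}W(r_{ij}),\qquad W=\tilde\kappa v.\tag{3}
$$

We say that $N$ lines *bind* if $\hat H_N$ has a negative expectation value in the infinite plane. Imposing Bose symmetry does not change the ground state energy. It suffices to use real, smooth wave functions $\psi$ of compact support.

We will cut the plane into random strips and solve a one-dimensional problem in each. Averaging one-dimensional inequalities over directions is an idea of Davies [10], and averaging over the position of a grid is familiar from Coulomb systems [11]. Within a strip we complete a square, as in proofs of many-particle Hardy inequalities [12], and use the favorable sign of three-body terms on a line, as in the Calogero–Sutherland model [13]. To our knowledge, their combination into a bound uniform in $N$ is new.

*Lines in a strip.* Choose a unit vector $\mathbf e$ uniformly at random. Divide the plane into strips of width $b$ parallel to $\mathbf e$, with a uniformly random offset. If $\langle\ldots\rangle$ denotes this average, then

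$$
\sum_i|\nabla_i\psi|^2=2\Big\langle\sum_i(\mathbf e\cdot\nabla_i\psi)^2\Big\rangle.\tag{4}
$$

Fix the strips and all coordinates perpendicular to $\mathbf e$. The derivatives on the right move each line within its own strip, so every strip, and every ordering of the lines in it, can be treated separately.

Let $s_1<s_2<\ldots$ be the longitudinal coordinates in one strip, and let $d_k=s_{k+1}-s_k$ be the gaps. For $i<j$, let $w_{ij}\ge0$ be a bounded Lipschitz function of $d_i,\ldots,d_{j-1}$ that vanishes when any of these gaps vanishes. Define

$$
F_i=\sum_{j<i}w_{ji}-\sum_{j>i}w_{ij}.
$$

We integrate the inequality $(\partial_i\psi)^2\ge F_i\,\partial_i(\psi^2)-F_i^2\psi^2$ by parts over the ordered region. The wall $d_k=0$ contributes a positive multiple of $(F_k-F_{k+1})\psi^2$. This is nonnegative, because $F_k\ge0\ge F_{k+1}$ on that wall. Hence $\int\sum_i(\partial_i\psi)^2\ge\int\mathcal E\,\psi^2$, where

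$$
\mathcal E=-\sum_{i<j}\Big[\frac{\partial w_{ij}}{\partial d_i}+\frac{\partial w_{ij}}{\partial d_{j-1}}+2w_{ij}^2\Big]
+2\sum_{i<j<k}\big[w_{ij}w_{jk}-w_{ik}(w_{ij}+w_{jk})\big].\tag{5}
$$

*Choice of the functions $w_{ij}$.* We introduce positive parameters $c,d_0,\delta$ and call a gap *short* if $d_k<d_0$. Put

$$
\chi_{ij}=\prod_{k=i}^{j-1}\min\Big(1,\frac{d_k}{d_0}\Big),\qquad
y_{ij}=\sum_{k=i}^{j-1}\big[\max(d_k,d_0)+\delta\big],\qquad
\omega(y)=\frac{c}{2y^2}.
$$

We take $w_{ij}=\chi_{ij}\hat w_{ij}$, with $\hat w_{ij}=\omega(y_{ij})$ for $j\ge i+2$. For consecutive lines, $\hat w_{i,i+1}$ is a function of the gap and of the transverse separation, to be adapted to the potential. We require

$$
\hat w_{i,i+1}\ge\omega(y_{i,i+1}),\qquad
\delta(1+\tau)(3+3\tau+\tau^2)\le\frac{7c}{8}\quad\text{for }\tau=\frac{\delta}{d_0}.\tag{6}
$$

Consider a triple $i<j<k$, and write $\omega=\omega(y_{ik})$ and $p=y_{jk}/y_{ij}$. Since $y$ is additive, $\hat w_{ij}\ge(1+p)^2\omega$ and $\hat w_{jk}\ge(1+1/p)^2\omega$. Therefore

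$$
(\hat w_{ij}-\omega)(\hat w_{jk}-\omega)\ge(2+p)(2+1/p)\,\omega^2\ge9\omega^2 .
$$

Together with $\chi_{ik}=\chi_{ij}\chi_{jk}$ and $\chi\le1$, this gives

$$
w_{ij}w_{jk}-w_{ik}(w_{ij}+w_{jk})\ge8\chi_{ik}\,\omega^2.\tag{7}
$$

We assign each triple in (5) to its outer pair. A pair that encloses $n\ge2$ gaps receives $n-1$ triples. These and its own term $-2w^2$ add up to at least $2(8n-9)\chi\omega^2\ge7n\chi\omega^2$. The contributions to $\mathcal E$ now fall into three classes.

**(a)** A consecutive pair contributes $2(-w'-w^2)$, where $w=w_{i,i+1}$ and the prime is the derivative with respect to the gap.

**(b)** A pair with longitudinal separation $s$ that encloses $n\ge2$ gaps, none of them short, has $y=s+n\delta$. It contributes at least

$$
\frac{2c}{y^3}+\frac{7nc^2}{4y^4}\;\ge\;\frac{2c}{s^3}.\tag{8}
$$

Indeed, (8) is equivalent to $n\delta(1+\tau')(3+3\tau'+\tau'^2)\le7nc/8$ with $\tau'=n\delta/s\le\tau$, and this follows from (6).

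**(c)** For any other pair, a negative term can arise only by differentiating $\chi$ with respect to a short end gap. Such a term is at least $-\omega(d_0+\delta)/(n^2d_0)$. Summing over $n\ge2$ and over both ends, these pairs together contribute at least

$$
-2\Big(\frac{\pi^2}{6}-1\Big)\frac{\omega(d_0+\delta)}{d_0}\quad\text{per short gap}.\tag{9}
$$

*Return to the plane.* A pair at distance $r$ and angle $\theta$ to $\mathbf e$ has longitudinal separation $s=r|\cos\theta|$ and transverse separation $h=r\sin\theta$. It lies in one strip with probability $P(h)=\max(1-|h|/b,0)$. Suppose that in every strip

$$
\mathcal E\ge2\sum_{i<j}q(s_{ij},h_{ij})\tag{10}
$$

for some function $q$. Then (4) gives $\hat H_N\ge2\sum_{i<j}(W+\bar q)(r_{ij})$, where $\bar q(r)=2\langle P(h)\,q(s,h)\rangle$. Consequently,

$$
W+\bar q\ge0\quad\Longrightarrow\quad\hat H_N\ge0\ \text{ for all }N.\tag{11}
$$

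For $r>b$ we have $d\theta=dh/s$, so

$$
\bar q(r)=\frac{2b}{\pi}\,\mathsf E\Big[\frac qs\Big].\tag{12}
$$

Here $\mathsf E$ averages over $h$ with the density $P(h)/b$, whose moments are $\mathsf E h^2=b^2/6$ and $\mathsf E h^4=b^4/15$.

## 3 Van der Waals Interaction

The interaction of [5] corresponds to

$$
W(r)=V(r)-A\,\frac{\phi(r)}{r^4},\qquad V=\gamma K_0,\qquad A=\gamma\,a_{\rm vdw}.\tag{13}
$$

Of the cutoff function we use only that $0\le\phi\le1$, that $\phi=0$ for $r\le1$, and that $\phi=1$ for $r\ge5$. We define $A^*=\gamma a^*_{\rm vdw}$ as the largest $A$ for which $\hat H_N\ge0$ for all $N$.

The representation $K_0(r)=e^{-r}\int_0^\infty e^{-t}[t(2r+t)]^{-1/2}dt$ shows that $e^rK_0$ decreases and $\sqrt r\,e^rK_0$ increases. Since $V(R)=1/8$, it follows that

$$
V(r)\ \text{ lies between }\ \tfrac18e^{R-r}\ \text{ and }\ \tfrac18\sqrt{R/r}\;e^{R-r}.\tag{14}
$$

We assume $R\ge16$ throughout and first prove the lower bound in (1).

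*Parameters.* We choose

$$
b=0.85R,\quad d_0=\frac R3,\quad\delta=\frac R4,\quad L=0.9\,(R-1.4),\quad c=4L .
$$

Then $3.285R\le c\le3.6R$, and therefore

$$
c/R^3\le0.01407,\qquad\omega(d_0+\delta)\le0.331.\tag{15}
$$

The second condition in (6) holds, because $\tau=3/4$ and $2.55R<\frac78\times3.285R$.

For $D>0$ define

$$
w_0(D)=\frac1D-\frac{D}{(D+L)^2},\qquad U(D)=-w_0'-w_0^2=\frac{L(4D+3L)}{(D+L)^4}.
$$

Clearing denominators and comparing coefficients of the resulting polynomials gives

$$
\frac{c}{2(D+3L/4)^2}\le w_0(D)\le\frac1D,\qquad U(D)\ge\frac{c}{(D+10L/9)^3}.\tag{16}
$$

For a pair in a strip put $s_0=\sqrt{R^2-h^2}$ and $x=s-s_0$. Then $s_0\ge0.526R>d_0$, and $x\ge0$ exactly when $r\ge R$. For consecutive lines we take

$$
\hat w=w_0(\Theta),\qquad
\Theta=\begin{cases}2.4,&x\le0,\\ 1.4+x+e^{-x},&x\ge0.\end{cases}
$$

The first condition in (6) holds for $x\le0$, since $w_0(2.4)>0.4>0.331$. For $x\ge0$ it follows from (16), because

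$$
\Theta+\tfrac34L\le s+0.149R+1.455\le s+\delta .
$$

*The bound in one strip.* Define

$$
u(s,h)=\frac{c}{(R+x)^3}\quad(x\ge0),\qquad u=0\quad(x<0).
$$

Note that $u\le c/\max(s,R)^3$. By (8), each pair of class (b) contributes at least $2u$.

For a consecutive pair with $x\ge0$ we have $\chi=1$ and $\Theta'=1-e^{-x}$. By (16), $U(\Theta)\ge c/(R+x+e^{-x})^3\ge u\,(1-3e^{-x}/R)$. Thus

$$
-w'-w^2=(1-e^{-x})U(\Theta)-e^{-x}w_0(\Theta)^2
\ge u-e^{-x}\Big[\Big(1+\frac3R\Big)u+\frac1{2.4^2}\Big]\ge u-0.191\,e^{-x}.
$$

For $x<0$ we have $-w'-w^2\ge-0.174$. If the gap is short, the derivative of $\chi$ lowers this by at most $1/(2.4\,d_0)\le0.079$. By (15), the loss (9) is at most $2\times0.041$ per short gap.

Pairs that enclose a short gap have not yet been given their share $2u$. Let $C$ be the number of pairs in the strip with $s<d_0$. We claim that

$$
\sum_{\text{pairs enclosing a short gap}}u\;\le\;0.55\,C.\tag{17}
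$$

To see this, divide the strip into cells of length $d_0$ and mark one line in each occupied cell. Within a cell $u=0$. For two cells $m\ge1$ steps apart,

$$
u\le u_m=\frac{c}{R^3}\min\Big(1,\frac{27}{(m-1)^3}\Big).
$$

Two occupied cells holding $n$ and $n'$ lines contain $nn'-1\le\frac12(n^2-1)+\frac12(n'^2-1)$ pairs, with one line in each cell, that involve an unmarked line. Since $n^2-1\le3\binom n2$, all such pairs together contribute at most $3C\sum_mu_m$.

A given short gap is enclosed by at most $m+1$ pairs of marked lines that are $m$ cells apart, and there are at most $C$ short gaps. The left side of (17) is therefore at most

$$
C\sum_{m\ge1}(m+4)u_m=C\,\frac{c}{R^3}\Big[26+27\sum_{k\ge4}\frac{k+5}{k^3}\Big]\le39.07\times0.01407\,C<0.55\,C .
$$

Since $0.079+0.041+0.55<0.7$, we have established (10) with

$$
q=u-0.191\,e^{-x}\,\mathbf 1_{x\ge0}-0.174\,\mathbf 1_{x<0}-0.7\,\mathbf 1_{s<d_0}.\tag{18}
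$$

It remains to verify $W+\bar q\ge0$ for $A\le\frac53R^2$.

*Distances $r\ge R$.* Only the first two terms of (18) are present. We show that the first compensates the attraction and that $V$ compensates the second.

We have $s\le r-h^2/2r$ and

$$
R-s_0=\frac{h^2+(R-s_0)^2}{2R}\le\frac{h^2}{2R}+\frac{h^4}{2\,(1.526)^2R^3}.
$$

Inserting the moments of $h$ into $R+x=s+R-s_0$ gives

$$
\mathsf E[R+x]\le r\Big[1+0.0677\,\frac Rr-0.0602\,\frac{R^2}{r^2}\Big]\le1.02\,r .
$$

Using $s\le r$ and Jensen's inequality in (12), we obtain

$$
\bar u(r)\ge\frac{2bc}{\pi(1.02)^3\,r^4}\ge\frac{1.675\,R^2}{r^4}\ge\frac{A}{r^4}.\tag{19}
$$

Next, convexity in $h^2$ gives $r/s\le(1-h^2/R^2)^{-1/2}\le1+1.244\,h^2/R^2$ for $|h|\le b$. Hence

$$
2\langle P\rangle\le0.623\,R/r\qquad(r\ge R).\tag{20}
$$

Also $x=(r^2-R^2)/(s+s_0)\ge r-R$. The second term of (18) therefore lowers $\bar q$ by at most $0.119\,(R/r)\,e^{R-r}$, which is less than $V(r)$ by (14).

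*Distances $r<R$.* Put $t=R-r$. On $[1,R]$ the function $e^r/r^4$ is largest at $r=R$. Thus $A\phi/r^4\le(A/R^4)e^t\le0.0066\,e^t$, and (14) gives $W\ge0.118\,e^t$. On the other hand,

$$
-\bar q=0.174\times2\langle P\rangle+1.4\,\langle P\,\mathbf 1_{s<d_0}\rangle .
$$

Since $|d\langle P\rangle/dr|\le2/\pi b$, Eq. (20) bounds the first term by $0.109+0.017\,t$. The second term vanishes unless $r^2<b^2+d_0^2$, which requires $t>1.39$. There are three cases.

- For $t\le1.39$, we have $-\bar q\le0.109+0.017\,t<0.118\,e^t$.
- For $1.39<t\le3$, we have $r\ge13R/16$. The condition $s<d_0$ then forces $|h|>0.74R$, so $P<0.13$. Hence $-\bar q<0.35$, while $W>0.47$.
- For $t>3$, we have $-\bar q\le2\times0.874$, while $W>2.3$.

By (11), **no number of lines binds for $A\le\frac53R^2$.** This is the lower bound in (1).

*Binding of a pair.* For the upper bound put $\varrho=R-4/3$, and use the relative wave function $f(r)=J_0(j\varrho/r)$ for $r\ge\varrho$ and $f=0$ for $r<\varrho$. With $k=jJ_1(j)$, the substitution $r\to\varrho/r$ gives

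$$
\int f'^2\,r\,dr=\frac{k^2}{2},\qquad\int\frac{f^2}{r^4}\,r\,dr=\frac{k^2}{2j^2\varrho^2}.
$$

The function $rf'$ decreases from the value $k$ at $r=\varrho$. So $f\le k\ln(r/\varrho)$, and hence $rf^2\le k^2(r-\varrho)^2/\varrho$. By (14), $V(\varrho)<1/2$, and so $V(r)\le\frac12e^{\varrho-r}$ for $r\ge\varrho$. It follows that $\int Vf^2r\,dr\le k^2/\varrho$ and

$$
\int(f'^2+Wf^2)\,r\,dr\le\frac{k^2}{2}\Big[1+\frac2\varrho-\frac{A}{j^2\varrho^2}\Big].\tag{21}
$$

In two dimensions a logarithmic cutoff at large $r$ makes $f$ normalizable at arbitrarily small cost. The center of mass can also be spread out at arbitrarily small cost. Two lines therefore bind if $A>j^2\varrho(\varrho+2)$, which completes the proof of (1).

*Numbers for BiSCCO.* At $T=100\,$K, Ref. [5] uses $\tilde\kappa=10^3$ and $v_0=4\times10^3$, so $\gamma=4\times10^6$. From $K_0(16)=3.4994\times10^{-8}$ and $K_1/K_0\approx1.031$ near $r=16$, one finds $R=16.11$. Eq. (1) becomes $432\le A^*\le1434$, that is,

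$$
\boxed{\,1.08\times10^{-4}<a^*_{\rm vdw}<3.59\times10^{-4}\,}\tag{22}
$$

## 4 Minimization of the Gibbs Free Energy

Let $e(\rho)$ be the ground state energy per unit area of (3) at FL density $\rho$, in the thermodynamic limit with Dirichlet walls. This limit exists and is convex for a stable, tempered interaction [14].

Stability holds for $a_{\rm vdw}<8\times10^{-3}$, which covers all values of interest and is assumed from now on. To check it, divide the plane into unit squares with occupation numbers $n_m$. We have $K_0(\sqrt2)>0.23$, and the sum of $\max(1,\text{distance})^{-4}$ from one square to all squares is below 28. Therefore

$$
2\sum_{i<j}W(r_{ij})\ge\gamma\sum_m\big[0.23\,n_m(n_m-1)-28\,a_{\rm vdw}n_m^2\big]\ge-0.23\,\gamma N .
$$

Up to the factor $k_BT/2\tilde\kappa$, the Gibbs free energy density is

$$
G(\rho)=e(\rho)-\nu\rho,\tag{23}
$$

and $B=\Phi_0\rho/\lambda^2$ at its minimum. Here $\Phi_0$ is the flux quantum and $\nu$ is a positive constant times $\tilde h$. By $H_{c_1}$ we mean the field at which a single fluctuating line has zero Gibbs energy.

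*Weak attraction, $a_{\rm vdw}<a^*_{\rm vdw}$.* Put $\eta=1-A/A^*>0$. Since $\hat H_N$ is affine in $A$,

$$
\hat H_N(A)=\eta\,\hat H_N(0)+(1-\eta)\,\hat H_N(A^*)\ge\eta\,\hat H_N(0).
$$

If $e_0$ denotes the energy density without attraction, then $\eta\,e_0\le e\le e_0$. Lieb and Yngvason [15] proved that

$$
e_0(\rho)=\frac{4\pi\rho^2}{|\ln\rho|}\,[1+o(1)]\qquad(\rho\to0)
$$

for any nonzero, nonnegative radial pair potential that is integrable at infinity. By convexity, $e(\rho)>0$ for every $\rho>0$, and so $B=0$ for $\nu\le0$.

For $\nu>0$ the minimizer of (23) satisfies $e(\rho)\le\nu\rho$, so $\rho\to0$ as $\nu\to0$. Convexity also gives $\nu\le[e(2\rho)-e(\rho)]/\rho\le e_0(2\rho)/\rho$. These two inequalities yield

$$
\frac{1+o(1)}{16\pi}\le\frac{\rho}{\nu\,|\ln\nu|}\le\frac{1+o(1)}{4\pi\eta}\qquad(\nu\to0^+).\tag{24}
$$

**The transition is continuous, it takes place at $H_{c_1}$, and $B$ is of order $\tilde h\ln(1/\tilde h)$.** This is the behavior predicted without attraction [1].

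*Strong attraction, $a_{\rm vdw}>a^*_{\rm vdw}$.* Some finite number of lines now has a compactly supported state of negative energy. Place copies of it on a square grid, so far apart that $W\le0$ between different copies. This gives $e(\rho)<0$ at some positive density. Consequently

$$
\nu_c=\lim_{\rho\to0}\frac{e(\rho)}{\rho}=\inf_{\rho>0}\frac{e(\rho)}{\rho}<0.\tag{25}
$$

Flux enters at $\nu=\nu_c$, strictly below $H_{c_1}$, and $B$ is already positive at $H_{c_1}$. The binding free energy per line stays finite as $B\to0$.

If the bound lines form a lattice or liquid of positive density, as the homogeneous ansatz of [2,5] presupposes, then $B$ jumps at $\nu_c$. We have not proved this property of the bound phase, and we do not compute the jump. The exclusion of a jump below $a^*_{\rm vdw}$ does not depend on it.

For BiSCCO, the temperature dependence adopted in [5] is $\gamma=4\times10^{10}({\rm K}/T)^2$ and $a_{\rm vdw}=2\times10^{-5}\,T/{\rm K}$. For $T\le100\,$K this gives $A=8\times10^5\,{\rm K}/T$ and, by (14), $R\le16.11+2\ln(100\,{\rm K}/T)$. Hence $A>30R^2$, more than five times the upper bound in (1). Within the model, BiSCCO lies in the bound regime at all these temperatures.

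## 5 Comparison with Earlier Approaches

The results for BiSCCO at 100 K are as follows.

| Method | $a^*_{\rm vdw}$ |
|---|---|
| Gaussian variational method [5] | $\approx2\times10^{-5}$ |
| Functional RG [4], as quoted in [5] | $\approx2\times10^{-3}$ |
| Eq. (22) | between $1.08\times10^{-4}$ and $3.59\times10^{-4}$ |

The variational value is too small by a factor of more than five. Ref. [5] illustrates the first order transition with $a_{\rm vdw}=10^{-4}$. At that amplitude the exact free energy is positive at every density and the transition is continuous. The reported discontinuity is therefore not a property of the Hamiltonian (2) in the thermodynamic limit. That calculation used a finite $L_\parallel$ and located the transition where a local minimum disappears. We have not determined which step causes the difference.

The RG value is too large by a factor of more than five, since a pair of lines binds well below it. The qualitative conclusion of both works, that the physical attraction in BiSCCO is strong enough to bind the lines, is confirmed.

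One might try to close the gap in (1) by identifying $a^*_{\rm vdw}$ with the pair threshold, following [6,7]. Numerical studies in two dimensions have found three-body binding without pair binding only for potentials with an outer barrier [16], and it has been suggested that a barrier may be necessary [17]. The following example shows that it is not.

Take a hard core of radius 1, surrounded by a square well of width $\Delta<0.1$, with $W=0$ outside. Tune the depth to the pair threshold. The zero energy solution $f$ then rises from 0 at $r=1$ to 1 at $r=1+\Delta$ and is constant beyond. Since it is positive, a pair does not bind.

For three lines let $r=r_{12}$ and $r'=r_{13}$, and let $\theta$ be the angle at line 1. Take

$$
\psi=f(r)f(r')\,\Phi,\qquad\Phi=\xi(\theta)\,\zeta(\sigma),\qquad\sigma=\max(r,r')-1 .
$$

Here $\xi$ is a fixed smooth function supported in $70^\circ<\theta<80^\circ$. On this range $r_{23}>1.14$, so lines 2 and 3 do not interact. The function $\zeta$ equals 1 for $\sigma\le\Delta$, equals $\ln(\epsilon/\sigma)/\ln(\epsilon/\Delta)$ for $\Delta\le\sigma\le\epsilon<1$, and vanishes beyond.

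The equation for $f$ and an integration by parts show that the energy, apart from the integration over overall translations and rotations, is

$$
\int\Big[f(r)^2f(r')^2\sum_i|\nabla_i\Phi|^2-2\cos\theta\,(ff')(r)\,(ff')(r')\,\Phi^2\Big]\,rr'\,dr\,dr'\,d\theta .
$$

The first term is at most a constant times $\epsilon^2+1/\ln(\epsilon/\Delta)$. Since $\int ff'\,dr=1/2$, the second is at most $-\frac12\int\xi^2\cos\theta\,d\theta$, a fixed negative number. Choosing first $\epsilon$ and then $\Delta$ small makes the total negative. Three lines thus bind although two do not, and this persists for a slightly shallower well.

A repulsive core with a purely attractive exterior therefore does not force the thresholds to coincide. For the broad $r^{-4}$ tail we expect that they do coincide, but we have no proof. What (1) proves is that the threshold for arbitrarily many lines is at least $0.28$ times the pair threshold.

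## 6 Conclusion

We have bounded the vdW amplitude at which flux lines first bind, without assuming a lattice, Gaussian fluctuations or a coarse graining scale. The bounds (1) fix it to within a factor of 3.5 for all $\gamma\ge3.6\times10^6$ and do not depend on the form of the short distance cutoff. For BiSCCO they replace two estimates that differ by a factor of 100 with an interval that contains neither. Below this amplitude the transition from the Meissner phase is continuous. Above it, flux enters in bound form below the single line critical field.

These statements concern the Hamiltonian (2), with a non-dispersive stiffness and an interaction local in $z$. The lower bound also holds for any attraction weaker than (13), including one that crosses over to $r^{-5}$ at large distances. Two questions remain open: whether $a^*_{\rm vdw}$ equals the pair threshold exactly, and whether the bound phase always has positive density, so that $B$ jumps.
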